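\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\Var}{{\rm Var}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cU}{{\cal U}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}

\title{Distances in random graphs with finite variance degrees:\\ the optimal rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the supercritical configuration model on $N$ nodes, with i.i.d.\ degrees satisfying $\prob(D>x)\le cx^{1-\tau}$ for some $\tau>3$. Van der Hofstad, Hooghiemstra and Van Mieghem found the asymptotic law of the distance between two connected nodes, and asked whether the expected distance has the corresponding asymptotics.

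We prove that the error in their limit law, both in total variation and in Wasserstein distance, is $O(N^{-(\tau-3)/2})$ for $3<\tau<5$ and $O((\log N)^2/N)$ for $\tau\ge5$. The same bounds hold for the mean, which answers their question. Both rates for the law are optimal. The first holds only if the tail bound does, and the second cannot be improved for any degree law with at least two nonzero values. We also identify the second-order term.
\end{abstract}

\section{Introduction}

The configuration model is the standard model for a network of which only the degrees are known, and the distance between two typical nodes is one of its most studied features. Newman, Strogatz and Watts \cite{NSW} predicted that this distance is close to $\log_\nu N$, where $N$ is the number of nodes and $\nu$ is the mean forward degree. For i.i.d.\ degrees with tail exponent $\tau>3$, van der Hofstad, Hooghiemstra and Van Mieghem \cite{HHV} proved the prediction and found the asymptotic law of the fluctuations.

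This law serves as an approximation for finite networks, so one wants to know how accurate it is. The main theorem of \cite{HHV} has an unspecified error $o(1)$. Before conditioning on the two nodes being connected, the error obtained there is $O((\log N)^{-\alpha})$ for every $\alpha$. Whether the expected distance follows the limit law, with an error that is a negative power of $\log N$, is left open in \cite[Section 1.2]{HHV}.

In this paper we determine the true rate of convergence for all $\tau>3$. It is polynomial, and it changes at $\tau=5$. Below this value the error is caused by nodes with degree of order $\sqrt N$. Above it, the error accumulates over all generations of the neighborhood of a node.

\subsection{Model definition}

Let $D_1,\ldots,D_N$ be independent copies of a non-negative integer random variable $D$. Node $l$ receives $D_l$ stubs, and node $N$ receives one more if $D_1+\cdots+D_N$ is odd. The resulting $L_N$ stubs are joined into edges by a uniform perfect matching. The hopcount $H_N\in\{1,2,\ldots,\infty\}$ is the graph distance between nodes 1 and 2. Throughout, as in \cite{HHV}, we assume that
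\begin{equation}\label{tail}
\prob(D>x)\le cx^{1-\tau}\qquad(x>0)
\end{equation}
for some $\tau>3$ and $c>0$, and that $\nu=\expec[D(D-1)]/\mu>1$, where $\mu=\expec[D]$.

Let $\xi$ have law $g_i=(i+1)\prob(D=i+1)/\mu$, $i\ge0$, so that $\expec[\xi]=\nu$. Let $\{{\cal Z}_n\}$ be the delayed branching process (BP) in which the root has offspring distributed as $D$, and all other individuals have offspring distributed as $\xi$. Let $\cW,\cW'$ be independent copies of $\lim_n{\cal Z}_n/(\mu\nu^{n-1})$, and put
\[
q=\prob(\cW>0),\qquad \kappa=\frac{\mu}{\nu-1},\qquad \Phi(t)=\expec\big[e^{-\kappa t\cW\cW'}\big].
\]
The limit laws of \cite{HHV} are those of the integer random variables $R_a$ given by
\[
\prob(R_a>k)=\expec\big[e^{-\kappa\nu^{a+k}\cW\cW'}\,\big|\,\cW\cW'>0\big].
\]
We write $H_N^*=\lfloor\log_\nu N\rfloor+R_{a_N}$, where $a_N=\lfloor\log_\nu N\rfloor-\log_\nu N$.

\subsection{Main results}

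We measure the error in two ways:
\begin{align*}
e_N&=\sup_{k\in\mathbb Z}\big|\prob(H_N=k\mid H_N<\infty)-\prob(H_N^*=k)\big|,\\
d_N&=\sum_{k\in\mathbb Z}\big|\prob(H_N>k\mid H_N<\infty)-\prob(H_N^*>k)\big|.
\end{align*}
The main theorem of \cite{HHV} states that $e_N\to0$. The quantity $d_N$ is the Wasserstein distance, and the total variation distance lies between $e_N$ and $d_N$. We prove upper bounds for $d_N$ and lower bounds for $e_N$.

\begin{theorem}[Optimal rate of convergence]\label{thm-rate}
Assume (\ref{tail}) with $\tau>3$, and $\nu>1$. Then $d_N=O(\varepsilon_N)$, where
\[
\varepsilon_N=\begin{cases}N^{-(\tau-3)/2},&3<\tau<5,\\ (\log N)^2/N,&\tau\ge5.\end{cases}
\]
Conversely:
\begin{itemize}
\item[\rm(i)] if $e_N=O(N^{-(\tau'-3)/2})$ for some $\tau'\in(3,5)$, then (\ref{tail}) holds with $\tau'$ in place of $\tau$;
\item[\rm(ii)] if $D$ takes at least two nonzero values, then $e_N$ is not $o((\log N)^2/N)$.
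\end{itemize}
\end{theorem}

The next statement answers the question on the mean raised in \cite{HHV}.

\begin{corr}[The expected hopcount]\label{cor-mean}
Under the same assumptions,
\[
\expec[H_N\mid H_N<\infty]=\lfloor\log_\nu N\rfloor+\expec[R_{a_N}]+O(\varepsilon_N).
\]
If $\prob(D>x)\asymp x^{1-\tau}$ with $3<\tau<5$, then for large $N$ the error is negative and of exact order $\varepsilon_N$.
\end{corr}

Theorem \ref{thm-rate} follows from bounds for each individual degree law. Fix any $\beta\in(0,1]$ with $\expec[D^{2+\beta}]<\infty$, and define
\[
\rho_N=\expec\Big[D^2\min\Big(1,\frac{D^2}N\Big)\Big(1+\Big|\log\frac{D^2}N\Big|\Big);\,D\ge1\Big].
\]

\begin{theorem}[Dependence on the degree law]\label{thm-law}
There are $c,C>0$ such that, for large $N$,
\[
c\rho_N-CN^{-\beta}(\log N)^2\le e_N\le d_N\le C\big(\rho_N+N^{-\beta}(\log N)^2\big).
\]
If $\expec[D^3]<\infty$ and $\Var(\xi)>0$, then $e_N\asymp d_N\asymp\rho_N+(\log N)^2/N$.
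\end{theorem}

Finally, we identify the leading error. Put $r(z)=e^{-z}-1+z$, which is of order $\min(z,z^2)$ for $z\ge0$. With $t=\nu^k/N$, and with $D$ independent of $\cW,\cW'$, let
\begin{gather*}
\Theta_N(k)=N\,\expec\Big[e^{-\kappa t\cW\cW'}\sum_{j\in\mathbb Z}\big(r(Dx_j)-r(Dx_{j-1})\big)\,r(Dx'_{k-j})\Big],\\
x_j=\frac{\nu^j\cW}{(\nu-1)N},\qquad x'_j=\frac{\nu^j\cW'}{(\nu-1)N}.
\end{gather*}

\begin{theorem}[The second-order term]\label{thm-second}
We have $\prob(H_N<\infty)=q^2+O(N^{-\beta}\log N)$. Uniformly for $t=\nu^k/N$ in compact subsets of $(0,\infty)$, we have $\Theta_N(k)\asymp\rho_N$ and
\[
\prob(H_N>k)=\Phi(t)-\Theta_N(k)+o(\rho_N)+O\big(N^{-\beta}(\log N)^2\big).
\]
If $\expec[D^3]<\infty$, then the last term can be replaced by
\[
\Big(\frac{\Var(\xi)^2}{2\mu\nu^2(\nu-1)}\big(t\Phi'(t)+t^2\Phi''(t)\big)+o(1)\Big)\frac{(\log_\nu N)^2}N.
\]
\end{theorem}

We do not determine the exact order of $e_N$ for regular graphs, where the last coefficient vanishes. Nor do we claim that the bound on the mean is attained when $\tau\ge5$.

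\subsection{Methodology and heuristics}

The proof in \cite{HHV} couples the neighborhoods of both nodes to BP's, and pays for each failure of the coupling. Most of these failures cancel in expectation. To capture the cancellation we explore from node 1 only, and follow an approximation to the conditional probability of $\{H_N>k\}$.

Two approximations are available. The first, $U$, lets the free stubs grow as a BP. It is accurate while the explored part is small, and its initial mean is exactly $\Phi(\nu^k/N)$. The second, $F$, lets the exploration follow its deterministic fluid limit. It is accurate once there are many free stubs, and its final value is the fraction of nodes at distance greater than $k$. At intermediate scales both are close to the same explicit function $f(s)$.

We compute the drift of $F+U-f(s)$. It involves only the interaction of the two effects that the approximations neglect, namely randomness and depletion of the graph. In a generation of size $X$, a node of degree $d$ has relative influence $d/X$, and it has been used up with probability about $dX/N$. Both are of order one when $d\approx X\approx\sqrt N$. The graph contains such a node with probability about $N\prob(D>\sqrt N)\le cN^{-(\tau-3)/2}$, which explains the first rate. In addition, a fluctuation in one generation slightly changes the growth rate in all later ones. Each pair of generations contributes order $1/N$ in this way, which explains the second rate.

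\subsection{Related work}

The limit law of \cite{HHV} was extended to rank-one inhomogeneous random graphs in \cite{EHH}, and to the directed configuration model in \cite{HO}. The first-order asymptotics $\log_\nu N$ hold for general degree sequences with converging second moment \cite{vdH}. For infinite variance degrees, see \cite{HHZ,HK}. Polynomial error bounds for distances were obtained in \cite{BR11} for random intersection graphs, and an intermediate formula in \cite[Section 4]{HHV} has a polynomial error with an unspecified small exponent. The mean $\expec[R_a]$ is studied numerically in \cite{HV}. In the physics literature, approximations to the distance distribution based on iterated generating functions appear in \cite{DMS,MG,NKKB}, and the mean distance in regular graphs is treated in \cite{TBKK}.

Our proof borrows several ideas. Exponential clocks on the stubs are used by Janson and Luczak \cite{JL}. The description of the deterministic phase of a growth process through the Laplace transform of a BP limit appears in Barbour and Reinert \cite{BR13}. Following a test function along the process is in the spirit of Lindeberg's method, and $F+U-f(s)$ is a composite expansion as in singular perturbation theory. The equivalence between a rate and a tail bound in Theorem \ref{thm-rate} resembles Ibragimov's theorem for the central limit theorem \cite{Ibr}.

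\subsection{Organization of the paper}

Section \ref{sec-BP} collects facts on BP's. In Section \ref{sec-con} we construct the exploration and the two approximations, and state the estimates that we need. The main results are proved in Section \ref{sec-proof}, and the longer estimates in the appendix.

The constants $c,C>0$ may change from line to line. They depend only on the law of $D$, on $\beta$ and on parameters declared fixed. We take $N$ large, and write $\ell=\mu N$ and $\delta_N=N^{-\beta}\log N$.

\section{Review of branching process theory}\label{sec-BP}

Let $G(z)=\expec[z^D]$ and $g(z)=\expec[z^\xi]=G'(z)/\mu$. Since $\expec[\xi^{1+\beta}]<\infty$, the derivative $g'$ is $\beta$-H\"older on the closed unit disc. Let $W$ be the martingale limit of the non-delayed BP with offspring $\xi$, and let $\eta$ be the extinction probability of this BP. We use the classical facts that $\expec[W]=1$, $\prob(W=0)=\eta$ and $g'(\eta)<1$ (see \cite{AN}), and that $\expec[W^{1+\beta}]<\infty$ (see \cite{BD}). For ${\rm Re}\,s\ge0$, the transform $\phi(s)=\expec[e^{-sW}]$ therefore satisfies
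\begin{equation}\label{phi}
\phi(\nu s)=g(\phi(s)),\qquad|\phi(s)-1+s|\le C|s|^{1+\beta}.
\end{equation}
Put $w=\mu\cW$, which is distributed as a sum of $D$ independent copies of $W$. Then
\[
f(s):=\expec[e^{-sw}]=G(\phi(s)),\qquad \Phi(t)=\expec\big[f\big(tw/((\nu-1)\mu)\big)\big].
\]

Fix $\eta<\eta_1<\eta_2<1$ with $g'(\eta_2)<1$, and define $\gamma>0$ by $\nu^{-\gamma}=g'(\eta_2)$. By (\ref{phi}), $\phi(s)-\eta\le Cs^{-\gamma}$ for $s>0$. Hence $\prob(0<\cW\le x)\le Cx^\gamma$, and
\begin{equation}\label{Phitail}
1-\Phi(t)\le\kappa t,\qquad0\le\Phi(t)-(1-q^2)\le Ct^{-\gamma/3}.
\end{equation}
We write $\omega(s)=\min(s,s^{-\gamma})$, so that $\sum_{m\in\mathbb Z}\omega(\nu^ms)\le C$ for all $s>0$.

For $s>0$ we have $|s^if^{(i)}(s)|\le C_i$ and $\sum_m(\nu^ms)^2f''(\nu^ms)\le C$. Consider the Taylor remainder
\[
\cR(s,p)=f(s+p)-f(s)-pf'(s)=\expec[e^{-sw}r(pw)].
\]
Its integral form gives
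\begin{align}
0\le\cR(s,p)&\le Cr(|p|/s)&&(s+p\ge0),\label{rem1}\\
\sum_{m\in\mathbb Z}\cR(\nu^ms,\nu^mp)&\le Cr(|p|/s)&&(s+p\ge s/\nu).\label{rem2}
\end{align}
For $s$ in a compact subset of $(0,\infty)$ and all $p>0$, we also have
\begin{equation}\label{rem3}
\cR(s,p)\asymp r(p),\qquad|\partial_s\cR(s,p)|+p|\partial_p\cR(s,p)|\le Cr(p).
\end{equation}

\section{Graph construction and two approximations}\label{sec-con}

\subsection{The exploration in continuous time}

Give every stub an independent exponential clock of rate one. At time $u=0$, node 1 is awake and all other nodes are asleep. The unpaired stubs of awake nodes are called free.

In generation $j\ge1$ we pair the free stubs of the nodes at distance $j-1$ from node 1. One of them is selected by a fixed rule, and is paired with the next other unpaired stub whose clock rings. If that stub belongs to a sleeping node, the node wakes up. By the memoryless property the partner is uniform, so this generates the component of node 1. The exploration dies at the time $u_\infty$ at which no free stubs remain.

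The state at time $u$ is $(S,A,B)$. Here $S$ is the number of sleeping nodes, $A$ is the number of free stubs of the current generation $j=j_u$, and $B$ is the number of other free stubs. When $A$ reaches 0, the next generation starts from $(S,B,0)$. We put $X=A+B$.

Let $u_k$ be the time at which generation $k$ is completed or the exploration dies, whichever is first. Then $S_{u_k}$ counts the nodes at distance greater than $k$. Since nodes $2,\ldots,N-1$ are exchangeable,
\begin{equation}\label{HS}
\prob(H_N>k)=\expec[S_{u_k}]/N+O(1/N).
\end{equation}

The possible jumps of the state are $\Delta_i=(-1,-1,i)$ for $i\ge0$, $\Delta'=(0,-2,0)$ and $\Delta''=(0,-1,-1)$. We write $|\Delta|$ for the $\ell^1$ norm. Let $\lambda(\Delta)$ be the jump rates in the filtration generated by the exploration and the parity of $D_1+\cdots+D_N$. Thus $\lambda(\Delta')=A-1$ and $\lambda(\Delta'')=B$, while $\lambda(\Delta_i)$ is $i+1$ times the conditional mean number of sleeping nodes of degree $i+1$. With $y=e^{-u}$ and $\sigma=S/G(y)$, we compare $\lambda$ with the rates
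\[
\bar\lambda(\Delta_i)=\sigma\mu g_iy^{i+1},\quad\bar\lambda(\Delta')=A,\quad\bar\lambda(\Delta'')=B,
\]
and with the BP rates $\lambda^0(\Delta_i)=\ell g_i$, $\lambda^0(\Delta')=\lambda^0(\Delta'')=0$.

\begin{lemma}[The jump rates]\label{lem-rates}
For $u<u_\infty$,
\[
\sum_\Delta|\lambda(\Delta)-\bar\lambda(\Delta)|\,|\Delta|^{1+\beta}\le C,\qquad\sum_i\lambda(\Delta_i)|\Delta_i|^{1+\beta}\le CS.
\]
For each fixed $u_0>0$ and all $u\ge u_0$, the first bound also holds with exponent 2.
\end{lemma}

\proof The exploration depends on the sleeping nodes only through the event that none of their clocks has rung. Given the past, their $D_l$ are therefore i.i.d.\ with the tilted law $\prob(D=d)y^d/G(y)$, conditioned on the parity of their sum. Without this conditioning and without the extra stub, the rates $\lambda(\Delta_i)$ would equal $\bar\lambda(\Delta_i)$.

Before conditioning, the number $O$ of odd values is binomial with parameters $S$ and $\pi$, say. Assume that $\theta=1-2\pi$ satisfies $|\theta|<1$, since otherwise the conditioning is void. Then
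\[
\expec[(-1)^O]=\theta^S,\qquad\expec[(O-S\pi)(-1)^O]=-\tfrac12S(1-\theta^2)\theta^{S-1}.
\]
As $1-|\theta|^S\ge S(1-|\theta|)|\theta|^{S-1}$, conditioning on the parity of $O$ changes its mean by at most 1.

Given the individual parities, each $D_l$ has the tilted law conditioned on its own parity. This law decreases stochastically in $u$. Its moment of order $2+\beta$ is therefore bounded, and so is its third moment for $u\ge u_0$. The extra stub affects only one node. All claims follow. \qed

For a function $\varphi$ of time and state, define its drift and its Taylor remainder by
\[
\cD\varphi=\partial_u\varphi+\sum_\Delta\lambda(\Delta)\big(\varphi(\cdot+\Delta)-\varphi\big),\qquad\cR_\Delta\varphi=\varphi(\cdot+\Delta)-\varphi-\nabla\varphi\cdot\Delta,
\]
where $\nabla$ acts on $(S,A,B)$. When $X\ge1$, put
\[
v=\frac XN,\qquad\Gamma=1+\frac{Nu+N-S}X.
\]
Note that $\Gamma v=u+(X+N-S)/N$ and $1/X\le\Gamma/(1+Nu)$.

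\begin{lemma}[Growth of the exploration]\label{lem-growth}
There is $u_0>0$ such that, for each fixed $p$ and all $u\le u_0$, we have $\expec[\Gamma_u^p;X_u\ge1]\le C$. Moreover, $\prob(K\log N<H_N<\infty)\le CN^{-2}$ for some constant $K$.
\end{lemma}

We fix such a $u_0$, small enough that $e^{-u_0}$ and $G(e^{-u_0})$ exceed $3/4$. For fixed $p$, the lemma gives
\begin{equation}\label{int}
\expec\int_0^{u_0\wedge u_\infty}\Gamma^pN^{1-\beta}X^{-1}\,du\le C\delta_N.
\end{equation}

\subsection{The deterministic approximation}

Let $M=\sigma yG'(y)$, which approximates the number of sleeping stubs, and put
\[
Q=X+M,\qquad\Lambda=Q/y^2,\qquad\Pi=(B+M)/y.
\]
The flow with velocity $\sum_\Delta\bar\lambda(\Delta)\Delta$ is
\[
\dot S=-M,\qquad\dot A=-M-2A-B,\qquad\dot B=\sigma y^2G''(y)-B.
\]
Along this flow $\dot\sigma=0$ and $\dot M=-M-\sigma y^2G''(y)$, so that $\sigma$, $\Lambda$ and $\Pi$ are conserved. Consequently, every $C^1$ function $\varphi$ of $(\sigma,\Lambda,\Pi)$ satisfies
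\begin{equation}\label{drift}
\cD\varphi=\sum_\Delta\lambda(\Delta)\cR_\Delta\varphi+\sum_\Delta\big(\lambda(\Delta)-\bar\lambda(\Delta)\big)\nabla\varphi\cdot\Delta.
\end{equation}

For $m\ge1$, define such a function by
\begin{equation}\label{F}
F_m=\frac\sigma NG(y_m),\qquad y_1=\frac\Pi\Lambda,\qquad y_{i+1}=\frac{\mu\sigma}\Lambda\,g(y_i),
\end{equation}
with $F_m=0$ if $S=0$. This is the fraction of nodes that the flow leaves asleep after $m$ generations, counting the current one. In terms of $z_i=y_i/y$, $\alpha=M/Q$ and $g_y(z)=g(yz)/g(y)$, the recursion reads
\begin{equation}\label{z}
z_1=1-A/Q,\qquad z_{i+1}=\alpha g_y(z_i).
\end{equation}
Hence $0\le y_m\le y$ and $0\le F_m\le S/N$. Also, $F_m(S,0,B)=F_{m-1}(S,B,0)$ for $m\ge2$, and $F_m=S/N$ if $X=0$ or if $m=1$ and $A=0$.

When $k$ is fixed, we evaluate all functions along the exploration at the index $m=k-j_u+1$, and omit this index. At the moment when generation $k$ is completed we take $m=1$ and $A=0$. Thus $F$ is unchanged by the start of a new generation, and $F(u_k)=S_{u_k}/N$.

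Call a state {\it good} if $|\sigma/N-1|<\epsilon_0$ and $|\Lambda/\ell-1|<\epsilon_0$. The constant $\epsilon_0<1/4$ is chosen in Section \ref{app-late}. Let $T^*$ be the first time at which the state is not good, and put
\[
T=u_0\wedge T^*\wedge u_\infty,\qquad T_k=T\wedge u_k.
\]

\begin{prop}[The late phase]\label{prop-late}
Uniformly in $k\ge1$,
\[
\prob(T^*<u_0\wedge u_\infty)+\big|\prob(H_N>k)-\expec[F(T_k)]\big|\le C\frac{\log N}N.
\]
\end{prop}

For $u<T$ we have $S\ge N/2$, $1\le X\le2\ell$ and $|\sigma/N-1|\le C\Gamma v\le C$. Lemma \ref{lem-rates} and the bound $1-y^{i+1}\le(u(i+1))^\beta$ then give
\begin{equation}\label{rates0}
\sum_\Delta\lambda(\Delta)|\Delta|^{1+\beta}\le CN,\qquad\sum_\Delta|\lambda(\Delta)-\lambda^0(\Delta)|\,|\Delta|\le CN(\Gamma v)^\beta.
\end{equation}

\subsection{The branching process approximation}

Define
\begin{gather*}
h_m=\frac{\nu^{m-1}}{(\nu-1)\ell},\qquad s_m=h_m(\nu A+B),\qquad U_m=\expec\big[\phi(\nu h_mw)^A\phi(h_mw)^B\big],\\
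V_m=U_m-f(s_m),\qquad E_m=F_m-f(s_m),
\end{gather*}
where the expectation is over $w$ only. These functions are also unchanged by the start of a new generation. By (\ref{phi}),
\begin{equation}\label{harm}
\sum_ig_iU_m(\cdot+\Delta_i)=U_m,\qquad\expec[U_k(A=D_1,B=0)]=\Phi(\nu^k/N).
\end{equation}

\begin{lemma}[Comparison of $U$ and $f$]\label{lem-V}
We have $V_m=0$ if $X=0$. For $X\ge1$ and every possible jump $\Delta$,
\[
|V_m|\le C\min(X^{-\beta},Xh_m^{1+\beta}),\qquad|V_m(\cdot+\Delta)-V_m|\le C|\Delta|X^{-1-\beta}.
\]
\end{lemma}

\proof Put $\psi=-\log\phi$. Then $c\min(\theta,1)\le\psi(\theta)\le\theta$ and $\theta-\psi(\theta)\le C\theta^{1+\beta}$ for $\theta\ge0$. Now $V_m$ is the mean, over $\theta=h_mw$, of
\[
V^\theta=e^{-A\psi(\nu\theta)-B\psi(\theta)}-e^{-A\nu\theta-B\theta}.
\]
Always $|V^\theta|\le CX\theta^{1+\beta}$, and $\expec[w^{1+\beta}]<\infty$. If $\theta\ge1$, then $|V^\theta|\le e^{-cX}$. If $\theta<1$, then $|V^\theta|\le CX\theta^{1+\beta}e^{-c\theta X}\le CX^{-\beta}$, and
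\[
|\nabla V^\theta|\le C\theta^{1+\beta}(1+\theta X)e^{-c\theta X}\le C(1+X)^{-1-\beta}.
\]
Since a jump lowers $X$ by at most 2, the claims follow. \qed

The next proposition is the key estimate. When $\beta=1$, we write
\[
b=\frac{\Var(\xi)}{\nu(\nu-1)},\qquad\tilde f(s)=sf'(s).
\]

\begin{prop}[Comparison of $F$ and $f$]\label{prop-match}
\begin{itemize}
\item[\rm(a)] At time 0, $|E_k|\le C(1+D_1)^\beta\delta_N$. For $u<T$ and $m\ge1$, we have $|\nabla F_m|\le C/X$ and, for every possible jump,
\[
|\cR_\Delta E_m|\le C\Gamma^2v^\beta(|\Delta|/X)^{1+\beta}(1+\Omega_m\log N).
\]
Here the $\Omega_m\ge0$ depend on the state and on $\Delta$, and $\sum_m\Omega_m\le C$.
\item[\rm(b)] Let $\beta=1$, and fix $K$ and $i$. Uniformly for $u<T$, $\Gamma\le K$ and $1/K\le s_m\le K$, as $v\to0$ and $X\to\infty$,
\[
\cR_{\Delta_i}E_m=mb\,\cR_{\Delta_i}\Big[\Big(\frac X\ell-(\nu-1)u\Big)\tilde f(s_m)\Big]+o\Big(\frac{mv}{X^2}\Big).
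\]
\end{itemize}
\end{prop}

For the second-order term we also need a law of large numbers. Put $w_u=\nu^{-j_u}(\nu A+B)$, so that $s_m=\nu^kw_u/((\nu-1)\ell)$ along the exploration.

\begin{lemma}[Law of large numbers]\label{lem-LLN}
If $u\to0$ and $Nu\to\infty$, then, in distribution,
\[
\Big(w_u,\ \frac{X_u}{(\nu-1)\ell u},\ I[X_u\ge1]\Big)\longrightarrow\big(w,\ I[w>0],\ I[w>0]\big).
\]
\end{lemma}

\section{Proof of the main results}\label{sec-proof}

The proof has four steps. We first express the error as the sum of two integrals along the exploration. We then bound these integrals, evaluate them, and finally deduce the lower bounds.

\medskip\noindent{\bf Step 1: A formula for $\prob(H_N>k)$.}
We compute the drift of $F+V=U+E$ for $u<T_k$. By (\ref{drift}), Lemma \ref{lem-rates} and Proposition \ref{prop-match}(a),
\[
\cD F_m=\sum_\Delta\lambda(\Delta)\cR_\Delta E_m+\sum_\Delta\lambda(\Delta)\cR_\Delta[f(s_m)]+O(1/X).
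\]
By (\ref{rem1}), $\cR_\Delta[f(s_m)]\le Cr(|\Delta|/X)$. The jumps $\Delta',\Delta''$ therefore contribute $O(1/X)$ to the second sum, and so does replacing $\lambda(\Delta_i)$ by $\bar\lambda(\Delta_i)$. Since $|\bar\lambda(\Delta_i)-\ell g_iy^i|\le C\Gamma Xg_i$, the second sum equals
\[
\ell\sum_ig_ie^{-ui}\,\cR\big(s_m,h_m(i-\nu)\big)+O(\Gamma X^{-\beta}).
\]
On the other hand, Lemma \ref{lem-V}, (\ref{rates0}) and (\ref{harm}) give
\[
\cD V_m=-\ell\sum_ig_i\,\cR\big(s_m,h_m(i-\nu)\big)+O(\Gamma N^{1-\beta}/X).
\]
Adding these and using $X\le2\ell$, we obtain
\begin{equation}\label{cancel}
\cD(F_m+V_m)=-\cH_m+\cH_m'+O(\Gamma N^{1-\beta}/X),
\end{equation}
where
\[
\cH_m=\ell\sum_ig_i(1-e^{-ui})\,\cR\big(s_m,h_m(i-\nu)\big)\ge0,\qquad\cH_m'=\sum_\Delta\lambda(\Delta)\cR_\Delta E_m.
\]

By (\ref{harm}) and Proposition \ref{prop-match}(a), the initial mean of $F+V$ is $\Phi(\nu^k/N)+O(\delta_N)$. At time $T_k$, Lemma \ref{lem-V} bounds $|V|$ as follows. It vanishes if the exploration has died. It is at most $CL_NN^{-1-\beta}$ if generation $k$ has been completed. If $T_k=u_0$, it is at most $CX^{-\beta}\le C\Gamma N^{-\beta}$. The remaining case has probability $O(\log N/N)$, and always $|V|\le1$. Hence $\expec|V(T_k)|=O(\delta_N)$.

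Dynkin's formula, (\ref{cancel}), (\ref{int}) and Proposition \ref{prop-late} now give, uniformly in $k\ge1$,
\begin{equation}\label{formula}
\prob(H_N>k)=\Phi(\nu^k/N)-I_k+I_k'+O(\delta_N),
\end{equation}
where
\[
I_k=\expec\int_0^{T_k}\cH\,du\ge0,\qquad I_k'=\expec\int_0^{T_k}\cH'\,du.
\]

\medskip\noindent{\bf Step 2: The upper bound.}
Let $D^*=\xi+1$, which has the size-biased law of $D$, and define
\[
\mathfrak m(u)=N\,\expec\Big[\min(1,uD^*)\,r\Big(\frac{D^*}{Nu}\Big)\Big],\qquad u>0.
\]
For given $D^*$, split the integral over $u$ at $D^*/N$ and at $1/D^*$. This gives
\begin{equation}\label{mass}
\int_0^\infty\mathfrak m(u)\,du\asymp\expec\Big[D^*\min\Big(1,\frac{(D^*)^2}N\Big)\Big(1+\Big|\log\frac{(D^*)^2}N\Big|\Big)\Big]=\frac{\rho_N}\mu.
\end{equation}
The term $i=0$ in $\cH_m$ vanishes, and for $i\ge1$ we have $s_m+h_m(i-\nu)\ge s_m/\nu$. So (\ref{rem2}) and $1/X\le\Gamma/(Nu)$ give
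\begin{equation}\label{dom}
\sum_{m\ge1}\cH_m\le C\Gamma^2\mathfrak m(u).
\end{equation}
At a given time, distinct $k$ correspond to distinct $m$. By (\ref{dom}) and Lemma \ref{lem-growth} for $I_k$, and by Proposition \ref{prop-match}(a), (\ref{rates0}) and (\ref{int}) for $I'_k$, we obtain for every $n$ that
\begin{equation}\label{sums}
\sum_{k\ge1}I_k\le C\rho_N,\qquad\sum_{k=1}^n|I_k'|\le C\delta_N(n+\log N).
\end{equation}

Average (\ref{formula}) over $k\le n$, and let $n\to\infty$ with $N$ fixed. This proves that $\prob(H_N<\infty)=q^2+O(\delta_N)$. Put
\[
\pi_k=\prob(H_N>k\mid H_N<\infty)-\prob(H_N^*>k)=\frac{1-\Phi(\nu^k/N)}{q^2}-\frac{\prob(H_N\le k)}{\prob(H_N<\infty)}.
\]
Then, for $k\ge1$,
\begin{equation}\label{pi}
\pi_k=q^{-2}(-I_k+I_k')+O(\delta_N).
\end{equation}
Take $K$ large. By (\ref{Phitail}), Lemma \ref{lem-growth} and the fact that finite distances are less than $N$, the sum of $|\pi_k|$ over $k\le0$ and $k>K\log N$ is $O(1/N)$. Therefore
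\begin{equation}\label{upper}
d_N\le C(\rho_N+\delta_N\log N),\qquad\sum_{k\in\mathbb Z}\pi_k=-q^{-2}\sum_{k=1}^{\lfloor K\log N\rfloor}I_k+O(\delta_N\log N).
\end{equation}
The first inequality is the upper bound in Theorem \ref{thm-law}.

\medskip\noindent{\bf Step 3: Evaluation of the two integrals.}
Let $t=\nu^k/N$ stay in a compact subset of $(0,\infty)$. The integrand of $I_k$ is at most $C\Gamma^2\mathfrak m(u)$. If $\beta=1$, the integrand of $I_k'$ is at most $C\Gamma^3\mathfrak m'(u)$ in absolute value, where $\mathfrak m'(u)=\log N/(1+Nu)$ for $u\le u_0$. Both densities change by at most a constant factor when $u$ is halved.

Let $\cU=[\log N/N,1/\log N]$. Outside $\cU$, the mass of $\mathfrak m$ is $O(\delta_N)$, by the bounds $\min(1,z)\le z^\beta$ and $r(z)\le\min(z,z^{1+\beta})$. The mass of $\mathfrak m'$ outside $\cU$ is $o((\log N)^2/N)$. We may therefore restrict to $u\in\cU$. Since $\Gamma$ has bounded moments, we may also discard any set of pairs (time, outcome) that carries a vanishing fraction of the mass of $\mathfrak m(u)du\otimes\prob$, or of $\mathfrak m'(u)du\otimes\prob$, respectively.

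For each $u\in\cU$, couple the state at time $u$ with $w=\mu\cW$ according to Lemma \ref{lem-LLN}. Uniformly in $u\in\cU$, with probability $1-o(1)$, either $X=w=0$, or
\begin{equation}\label{typ}
u<T,\qquad w>0,\qquad w_u\sim w,\qquad X\sim(\nu-1)\ell u.
\end{equation}
The first case contributes nothing. In the second we may assume that $1/K\le w\le K$ and $\Gamma\le K$, letting $K\to\infty$ after $N\to\infty$.

Since $\nu^{j_u-1}w_u\le X<\nu^{j_u}w_u$, the generation $j_u$ is the index $j$ for which $x_{j-1}\le u<x_j$. The only exceptions are times within a factor $1+o(1)$ of some $x_j$, and these carry a vanishing fraction of the mass. In particular $m=k-j+1\to\infty$, so that $u<u_k$. Moreover,
\[
s_m\sim s:=\frac{\nu^kw}{(\nu-1)\ell},\qquad h_m=h:=\frac{\nu^{k-j}}{(\nu-1)\ell}\asymp\frac1{Nu}.
\]

We compare $\cH_m$ with
\[
\bar\cH(u,w)=\ell\sum_ig_i\big(1-e^{-u(i+1)}\big)\,\cR\big(s,h(i+1)\big),\qquad x_{j-1}\le u<x_j,
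\]
where $\bar\cH(u,0)=0$. By (\ref{rem1}), $\bar\cH\le C\mathfrak m(u)$ for all $u$ and $w$. By (\ref{rem3}), $\bar\cH\asymp\mathfrak m(u)$ when $1/K\le w\le K$.

For a fixed large $i_*$, (\ref{rem3}) shows that the terms with $i>i_*$ in $\cH_m$ and in $\bar\cH$ have ratio $1+O(1/i_*)+o(1)$. The terms with $i\le i_*$ are $O(1/(Nu))$, and integrate over $\cU$ to $O(\log N/N)$. Since $\int_0^x(1-e^{-ud})\,du=r(dx)/d$, the integral of $\expec[\bar\cH(u,w)]$ over $u>0$ is exactly $\Theta_N(k)$. Together with (\ref{mass}), this proves that
\begin{equation}\label{Ik}
\Theta_N(k)\asymp\rho_N,\qquad I_k=\Theta_N(k)+o\big(\rho_N+\delta_N\log N\big).
\end{equation}

Now let $\beta=1$, and consider $\cH'_m$ under (\ref{typ}). By Proposition \ref{prop-match}(a), the jumps $\Delta',\Delta''$, whose total rate is $o(N)$, contribute $o(\mathfrak m'(u))$. By the same bound and Lemma \ref{lem-rates}, the jumps $\Delta_i$ with $i>i_*$ contribute at most $C(\expec[\xi^2;\xi>i_*]+o(1))\mathfrak m'(u)$.

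For fixed $i$ we have $\lambda(\Delta_i)=\ell(g_i+o(1))$. The affine function $X/\ell-(\nu-1)u$ is $o(v)$ at the present state, and $\Delta_i$ changes it by $(i-1)/\ell$. Proposition \ref{prop-match}(b) therefore gives
\[
\cR_{\Delta_i}E_m=mb\,\frac{i-1}\ell\,h(i-\nu)\tilde f'(s)+o(mv/X^2).
\]
Letting $i_*\to\infty$ and using $\expec[(\xi-1)(\xi-\nu)]=\Var(\xi)$, we obtain
\[
\cH'_m=(k-j+1)\,b\,\Var(\xi)\,h\tilde f'(s)+o(\mathfrak m'(u)).
\]
We integrate over $\cU$, using $h(x_j-x_{j-1})=s/(\nu\ell)$. The factors $k-j+1$ sum to $(1+o(1))k^2/2$, and $\expec[s\tilde f'(s)]=t\Phi'(t)+t^2\Phi''(t)$. Hence
\begin{equation}\label{Ik2}
I_k'=\Big(\frac{b\,\Var(\xi)}{2\nu\mu}\big(t\Phi'(t)+t^2\Phi''(t)\big)+o(1)\Big)\frac{(\log_\nu N)^2}N.
\end{equation}
Theorem \ref{thm-second} follows from (\ref{formula}), (\ref{sums}), (\ref{Ik}) and (\ref{Ik2}).

\medskip\noindent{\bf Step 4: Lower bounds and conclusion.}
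Since $e_N=\sup_k|\pi_{k-1}-\pi_k|$, we have for every $k$ that
\begin{equation}\label{interp}
\pi_k^2=\sum_{i>k}(\pi_{i-1}-\pi_i)(\pi_{i-1}+\pi_i)\le2e_Nd_N.
\end{equation}
If $\rho_N$ exceeds a large multiple of $\delta_N\log N$, then $|\pi_k|\ge c\rho_N$ for $k=\lfloor\log_\nu N\rfloor$, by (\ref{sums}), (\ref{pi}) and (\ref{Ik}). In this case (\ref{upper}) and (\ref{interp}) give $e_N\ge c\rho_N$. Otherwise, the first lower bound in Theorem \ref{thm-law} is trivial for large $C$.

Next let $\beta=1$ and $\Var(\xi)>0$. By dominated convergence, $t\Phi'(t)+t^2\Phi''(t)\sim-\kappa t$ as $t\downarrow0$. So this function is negative on some interval $[t_0,\nu t_0]$. Choose $k$ with $\nu^k/N$ in this interval. The two terms in (\ref{pi}) then have the same sign, so that $|\pi_k|\ge c(\rho_N+(\log N)^2/N)$. With (\ref{upper}) and (\ref{interp}), this completes the proof of Theorem \ref{thm-law}.

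We turn to Theorem \ref{thm-rate}. Splitting the range of $D$ dyadically, (\ref{tail}) gives
\[
\rho_N\le C\sum_{x=1,2,4,\ldots}x^{3-\tau}\min(1,x^2/N)\big(1+|\log(x^2/N)|\big)\le C\varepsilon_N.
\]
Take $\beta=1$ if $\tau>4$, and $(\tau-3)/2<\beta<\tau-3$ otherwise. Then $\delta_N\log N=O(\varepsilon_N)$, and hence $d_N=O(\varepsilon_N)$.

For (i), note that $\rho_N\ge N\prob(D\ge\sqrt N)$. The lower bound in Theorem \ref{thm-law} thus gives, for large $x$,
\[
\prob(D>x)\le C\big(x^{1-\tau'}+x^{-2-2\beta}(\log x)^2\big).
\]
If $2\beta>\tau'-3$, we are done. Otherwise this bound shows that we may replace $\beta$ by $\min(1,3\beta/2)$, and we repeat the argument. It terminates because $\tau'-3<2$.

For (ii), suppose that $e_N=o((\log N)^2/N)$. Then (i) with $\tau'=9/2$ gives $\expec[D^3]<\infty$. Since $\Var(\xi)>0$, this contradicts Theorem \ref{thm-law}.

Finally, the error in Corollary \ref{cor-mean} equals $\sum_k\pi_k$, which is at most $d_N$ in absolute value. If $\prob(D>x)\asymp x^{1-\tau}$ with $3<\tau<5$, then $\rho_N\asymp\varepsilon_N$ and $\delta_N\log N=o(\varepsilon_N)$ for the above choice of $\beta$. Since all $I_k$ are non-negative, (\ref{upper}) and (\ref{Ik}) give $\sum_k\pi_k\le-c\varepsilon_N$. \qed

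\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem-growth}}

Fix $z\in(\eta,1)$, and choose $\epsilon\in(0,1)$ with $g(z)<z^{1+\epsilon}$. Let $\hat D_l$ be the degree of node $l$, including the extra stub. Let $n_l(u)$ be the number of its clocks that have rung by time $u$, and let $n(u)\le\sum_ln_l(u)$ be the number of pairings made. Put
\[
Y_u=\sum_{l=1}^N\big(\hat D_lI[n_l(u)\ge1]-(2+\epsilon)n_l(u)\big).
\]
While the exploration is alive, every node with $n_l(u)\ge1$ is awake. Hence $X_u\ge Y_u+\epsilon n(u)$.

The extra stub lowers $Y_u$ by at most 3. Without it the summands are i.i.d., and the generating function of each, evaluated at $z$, is
\[
G(y)+G\big(zy+z^{-1-\epsilon}(1-y)\big)-G(zy)=1-\mu u\big(1-z^{-1-\epsilon}g(z)\big)+o(u).
\]
By Markov's inequality, there are $u_0,c>0$ such that
\begin{equation}\label{Y}
\prob(Y_u\le cNu)\le Ce^{-cNu}\qquad(u\le u_0).
\end{equation}
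Moreover, $N-S_u$ is stochastically at most 2 plus a binomial variable with parameters $N$ and $\mu u$. On $\{Y_u>cNu\}$ we use $X\ge c(1+Nu)$, and on the complement we use $X\ge1$ and the Cauchy--Schwarz inequality. This gives the moment bound for $\Gamma$.

For the second claim, let $u_*=K_0\log N/N$ with $K_0$ large, and take a grid of $O(N^6)$ points with mesh at most $N^{-6}$ in $[u_*,u_0]$, including the endpoints. With probability $1-O(N^{-2})$, all of the following hold: $L_N\le N^{7/4}$ (by Chebyshev's inequality); no two clocks ring within time $N^{-6}$ of each other; $Y_u>cNu$ at all grid points; and $N-S_{u_*}\le C\log N$.

On this event every value of $Y_u$ on $[u_*,u_0]$ is attained at a neighboring grid point. Thus $X_u\ge c(n(u)+Nu)$ on this interval, as long as the exploration is alive. Each new generation needs a new node, so at most $C\log N$ generations start before $u_*$. A generation that starts in $[u_*,u_0]$ uses at least $X/2$ pairings, and hence multiplies $n(u)$ by at least $1+c/2$. So there are at most $C\log N$ of these as well.

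Let $Z_j^{(1)}$ be the value of $A$ at the start of generation $j$. During this generation, $X\le2Z_j^{(1)}+Z_{j+1}^{(1)}$. We conclude that either the exploration dies within $C\log N$ generations, or $Z_j^{(1)}\ge cN$ for some $j\le C\log N$. The same holds for node 2.

For given $i,j\le C\log N$, expose $i-1$ generations from node 1 and $j-1$ generations from node 2. Suppose that $Z_i^{(1)},Z_j^{(2)}\ge cN$ and $L_N\le N^{7/4}$. If the two sets of discovered nodes are disjoint, the conditional probability that no edge joins them is at most $(1-cN/L_N)^{cN/2}\le e^{-c^2N^{1/4}/2}$. If they intersect or are joined by an edge, then $H_N\le i+j$. A union bound over $i,j$ completes the proof. \qed

\subsection{Proof of Proposition \ref{prop-late}}\label{app-late}

Put $\varpi(y)=G(y)-G(0)$. If $d$ is the smallest positive value of $D$, then $\varpi(y)\asymp yG'(y)\asymp y^d$ on $(0,1]$. Fix $\bar y<1$ with $\bar y>\max(\eta,e^{-u_0})$. Choose $\epsilon_0$ so small that $\vartheta=(1+2\epsilon_0)/(1-2\epsilon_0)$ satisfies
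\[
\vartheta\le2,\qquad\vartheta e^{-u_0}\le\bar y,\qquad\vartheta g(\bar y)\le\bar y.
\]
In a good state, $Q\ge M$ implies $y\ge(\mu\sigma/\Lambda)g(0)\ge cg(0)$. So either $d\ge2$ or $y\ge c$, and in both cases $\varpi(y)\le Cy^2$.

We use the coordinates $(\sigma/N,\Lambda/N,\Pi/(Ny))$, which are linear in the state for fixed $u$. In these coordinates a jump has size $\hat\Delta$, where
\[
\hat\Delta\le\frac{I[\Delta\ne\Delta',\Delta'']}{NG(y)}+\frac{C|\Delta|}{Ny^2}.
\]
By Lemma \ref{lem-rates}, $\sum_i\lambda(\Delta_i)\le CS\le CNG(y)$ in good states. If also $u\ge u_0$ and $X\ge1$, then $\sum_\Delta\lambda(\Delta)|\Delta|^2\le CQ\le CNy^2$. Therefore, before $T^*\wedge u_\infty$,
\begin{equation}\label{qv}
\varpi(y)\sum_\Delta|\lambda(\Delta)-\bar\lambda(\Delta)|\hat\Delta\le\frac CN,\qquad\varpi(y)\sum_\Delta\lambda(\Delta)\hat\Delta^2\le\frac CN,
\end{equation}
where the second bound requires $u\ge u_0$. Also $\expec[u_\infty]\le C\log N$, since $u_\infty$ is at most the largest of the $L_N$ clocks.

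We first bound the probability of leaving the good states. Consider
\[
J=\varpi(y)\big((\sigma/N-1)^2+(\Lambda/\ell-1)^2\big).
\]
As $\varpi(y)$ decreases in time, (\ref{drift}) bounds $\cD J$ from above by a constant times the sum of the two left-hand sides in (\ref{qv}). The expected integral of the second of these over $u\le u_0$ is at most $CN^{-2}$ times the expected sum of $|\Delta|^2$ over all jumps. This is $O(1/N)$, because $\expec[D^2]<\infty$. Since $\expec[J(0)]=O(N^{-2})$, we get $\expec[J(T^*\wedge u_\infty)]\le C\log N/N$. Hence
\begin{equation}\label{exit}
\expec\big[\varpi(e^{-T^*});T^*<u_\infty\big]\le C\log N/N.
\end{equation}
This proves the bound on $\prob(T^*<u_0\wedge u_\infty)$.

Next fix a good state with $u\ge u_0$ and $X\ge1$. Allow $(\sigma,\Lambda,\Pi)$ to vary in the complex polydisc around this state with radii $\epsilon_0N$, $\epsilon_0\ell$ and $\epsilon_0\ell y$. Since $\Pi\le\Lambda y$ at the center, we have $|y_1|\le\vartheta y$ and $|\mu\sigma/\Lambda|\le\vartheta$ throughout.

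By induction in (\ref{F}), $|y_m|\le\bar y$ for all $m$. If $g(0)=0$, then convexity gives $\vartheta g(z)\le z$ on $[0,\bar y]$, so that also $|y_m|\le2y$. In both cases the analytic function
\[
\tilde F_m=F_m-\sigma G(0)/N=\sigma\varpi(y_m)/N
\]
is bounded by $C\varpi(y)$ on the polydisc. Cauchy's estimates give $|\nabla\tilde F_m\cdot\Delta|\le C\varpi(y)\hat\Delta$, and $|\cR_\Delta F_m|\le C\varpi(y)\hat\Delta^2$ when $\hat\Delta\le c$. The latter bound also holds when $\hat\Delta>c$, since $0\le\tilde F_m\le\sigma\varpi(y)/N$ at all real states and jumps do not increase $\sigma$.

The linear part $\sigma G(0)/N$ has drift $O(1/N)$ by Lemma \ref{lem-rates}. So (\ref{drift}) and (\ref{qv}) give $|\cD F_m|\le C/N$, uniformly in $m$, and therefore
\[
\big|\expec[F(u_k\wedge T^*)]-\expec[F(T_k)]\big|\le C\log N/N.
\]

If $u_k\le T^*$, then $F(u_k\wedge T^*)=S_{u_k}/N$. Otherwise, at time $T^*$ we have $\sigma\le2N$, and hence $0\le S/N-F\le2\varpi(y)$. Furthermore, $S_{T^*}-S_{u_k}$ is at most the number of stubs asleep at time $T^*$. The conditional mean of this number is $\sum_i\lambda(\Delta_i)\le M+C\le CN\varpi(y)+C$. The proposition now follows from (\ref{exit}) and (\ref{HS}). \qed

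\subsection{Proof of Proposition \ref{prop-match}}

We first compare the iteration (\ref{z}) with $\phi$ for complex arguments. Cauchy's estimates will then provide the derivatives.

Let $y=1-x\in[1/2,1]$. For $z,\alpha$ in the closed unit disc, put $z^{(0)}=z$, $z^{(i+1)}=\alpha g_y(z^{(i)})$, and
\[
\zeta=1-z+\frac{1-\alpha}{\nu-1},\qquad\cE_n(z,\alpha)=G(yz^{(n)})-f(\nu^n\zeta).
\]
The function $\cE_n$ is analytic in the open bidisc, and $|\cE_n|\le2$.

\begin{lemma}\label{lem-iter}
Fix $K$. Let $1/N\le v\le K$, $\Gamma\ge1$ and $x\le\Gamma v$. Suppose that $|1-z|,|1-\alpha|\le Kv$ and ${\rm Re}\,\zeta\ge v/K$. Then, for all $n\ge0$,
\begin{equation}\label{it1}
|\cE_n|\le C\Gamma^2v^\beta\big(1+\omega(\nu^nv)\log N\big).
\end{equation}
If moreover $\beta=1$, $\Gamma\le K$ and $1/K\le\nu^nv\le K$, then uniformly as $v\to0$,
\begin{equation}\label{it2}
\cE_n=nb\big(1-\alpha-(\nu-1)x\big)\tilde f(\nu^n\zeta)+o(nv).
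\end{equation}
\end{lemma}

\proof We may assume that $\Gamma^2v^\beta\le\epsilon$ for a small constant $\epsilon$, since (\ref{it1}) is trivial otherwise. Put $\zeta_i=\nu^i\zeta$ and $\bar z_i=\phi(\zeta_i)$, so that $\bar z_{i+1}=g(\bar z_i)$. Note that
\begin{equation}\label{Ez}
|\cE_n|\le\mu\big(x+|z^{(n)}-\bar z_n|\big).
\end{equation}
Both $g$ and $g_y$ are $\nu$-Lipschitz on the disc, since tilting lowers the mean. Hence $|1-z^{(i)}|+|1-\bar z_i|\le C\nu^iv$. For $|p|\le1$ we also have
\begin{equation}\label{gy}
(g_y-g)(p)=\sum_lg_l\Big(\frac{y^l}{g(y)}-1\Big)(p^l-1),\qquad|(g_y-g)(p)|\le Cx^\beta|1-p|.
\end{equation}

Let $\nu_i$ be the average of $g'$ over the segment from $\bar z_i$ to $z^{(i)}$. Then $|\nu_i|\le\nu$ and $|\nu_i-\nu|\le C(\nu^iv)^\beta$. The quantity $\epsilon_i=z^{(i)}-\bar z_i-(1-\alpha)/(\nu-1)$ satisfies $\epsilon_{i+1}=\nu_i\epsilon_i+\theta_i$, where
\begin{equation}\label{theta}
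\theta_i=(\nu_i-\nu)\frac{1-\alpha}{\nu-1}+(1-\alpha)\big(1-g_y(z^{(i)})\big)+(g_y-g)(z^{(i)}).
\end{equation}
Here $|\theta_i|\le C\Gamma v^\beta\nu^iv$, and $|\epsilon_0|\le Cv^{1+\beta}$ by (\ref{phi}). Consequently,
\begin{equation}\label{early}
|z^{(i)}-\bar z_i|\le Cv+C(i+1)\Gamma v^\beta\nu^iv.
\end{equation}

Choose $K_1$ with $\phi(K_1/K)\le\eta_1$, and let $i_0$ be the first $i$ with $\nu^iv\ge K_1$. Then $i_0\le C\log(1/v)$, and (\ref{Ez}) and (\ref{early}) prove (\ref{it1}) for $n\le i_0$. They also give $|z^{(i_0)}-\bar z_{i_0}|\le C\sqrt\epsilon\le\eta_2-\eta_1$.

For $i\ge i_0$ we have $|\bar z_i|\le\eta_1$, and $|g'|\le\nu^{-\gamma}$ on the disc of radius $\eta_2$. By induction, if $\epsilon$ is small,
\[
|z^{(i+1)}-\bar z_{i+1}|\le\nu^{-\gamma}|z^{(i)}-\bar z_i|+C\Gamma v^\beta\le\eta_2-\eta_1.
\]
Iterating this inequality proves (\ref{it1}) for $n>i_0$.

Under the assumptions of (\ref{it2}), $n\asymp\log(1/v)$, and $g$ is twice continuously differentiable on the closed disc. We have
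\[
\epsilon_n=O(v)+\sum_{i<n}\theta_i\prod_{l=i+1}^{n-1}\nu_l,
\]
and every summand is $O(v)$. It therefore suffices to evaluate the summands for which $i\to\infty$ and $n-i\to\infty$. For these, $\zeta_i\to0$, and both $1-z^{(i)}$ and $1-\bar z_i$ are asymptotic to $\zeta_i$, by (\ref{early}). Thus
\[
\nu_i-\nu\sim-g''(1)\zeta_i,\qquad1-g_y(z^{(i)})\sim\nu\zeta_i,\qquad(g_y-g)(z^{(i)})=x\zeta_i\Var(\xi)+o(v|\zeta_i|),
\]
where the last relation follows from (\ref{gy}) by dominated convergence. Since $g''(1)=\Var(\xi)+\nu(\nu-1)$, (\ref{theta}) becomes
\[
\theta_i=-\nu b\big(1-\alpha-(\nu-1)x\big)\zeta_i+o(v|\zeta_i|).
\]
By (\ref{early}), $\sum_{l<n}|\nu_l-g'(\bar z_l)|\le Cnv\to0$. Differentiating (\ref{phi}) gives $g'(\bar z_l)\phi'(\zeta_l)=\nu\phi'(\zeta_{l+1})$, and $\phi'(\zeta_{i+1})\to-1$. Hence
\[
\prod_{l=i+1}^{n-1}\nu_l=\nu^{n-i-1}\big(-\phi'(\zeta_n)+o(1)\big).
\]
We conclude that $\epsilon_n=nb(1-\alpha-(\nu-1)x)\zeta_n\phi'(\zeta_n)+o(nv)$. Since $\cE_n=G'(\bar z_n)\epsilon_n+O(v)$, this proves (\ref{it2}). \qed

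\noindent{\bf Proof of Proposition \ref{prop-match}.}
Fix $u\le u_0$ and a state with
\begin{equation}\label{adm}
S\ge N/2,\qquad1\le X\le(1+2\mu)N.
\end{equation}
This includes all states before time $T$. Let ${\cal N}$ be the convex set of real states with $A,B\ge0$ that lie within distance $X/(4+8\mu)$ of the given state. Below, $X$, $v$ and $\Gamma$ refer to the given state when they appear in bounds. For functions on ${\cal N}$, put
\[
\|\varphi\|=\sup|\varphi|+X\sup|\nabla\varphi|+X^{1+\beta}[\nabla\varphi]_\beta,
\]
where $[\,\cdot\,]_\beta$ is the H\"older seminorm. This norm is submultiplicative up to a constant. Composition with a function that has three bounded derivatives is Lipschitz on bounded sets.

The functions $\sigma/N$ and $Q/\ell$ are affine and bounded below on ${\cal N}$. Each differs from 1 by $O(\Gamma v)$ in norm, because $yG'(y)/G(y)=\mu+O(u)$. Hence
\[
\|1-\alpha-(A+B)/\ell\|+\|1-z_1-A/\ell\|\le C\Gamma v^2.
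\]
This already gives $\|E_1\|\le C\Gamma v$.

The function $1-g_y(z)-\nu(1-z)$ vanishes at $z=1$. Its derivative is $O(u^\beta+(1-z)^\beta)$ and has bounded H\"older seminorm. Its composition with $z_1$ therefore has norm at most $Cv(\Gamma v)^\beta$. Since $1-z_2=1-\alpha+\alpha(1-g_y(z_1))$, the value of $\zeta$ at $(z_2,\alpha)$ satisfies
\begin{equation}\label{zeta}
\Big\|\zeta-\frac{\nu(\nu A+B)}{(\nu-1)\ell}\Big\|\le Cv(\Gamma v)^\beta.
\end{equation}
Moreover, $cv\le1-\alpha\le1-z_2\le Cv$ on ${\cal N}$. For $m\ge2$,
\[
F_m=\frac\sigma N\big(f(\nu^{m-2}\zeta)+\cE_{m-2}(z_2,\alpha)\big).
\]
The derivatives of $p\mapsto f(\nu^{m-2}vp)$ are bounded on compact subsets of $(0,\infty)$, uniformly in $m$. So (\ref{zeta}) gives $\|f(\nu^{m-2}\zeta)-f(s_m)\|\le C(\Gamma v)^\beta$.

Around each value of $(z_2,\alpha)$, Lemma \ref{lem-iter} applies on a complex bidisc of radius $cv$. By Cauchy's estimates, $\|\cE_{m-2}(z_2,\alpha)\|$ is at most $C$ times the supremum of $|\cE_{m-2}|$ over these bidiscs. Altogether,
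\begin{equation}\label{Enorm}
\|E_m\|\le C\min\big\{1,\ \Gamma^2v^\beta(1+\omega(\nu^mv)\log N)\big\}.
\end{equation}
This proves the bound on $\nabla F_m$, and the bound on $\cR_\Delta E_m$ for jumps that stay in ${\cal N}$.

The pointwise bound on $|E_m|$ in (\ref{Enorm}) holds at every state with $u\le u_0$ and $X\ge1$. Indeed, if (\ref{adm}) fails then $\Gamma v\ge1/2$, while always $|E_m|\le1$. If $X=0$, then $|E_m|=1-S/N$. This gives the claim at time 0.

For a jump that leaves ${\cal N}$ we have $|\Delta|\ge cX$, and we bound the three terms of $\cR_\Delta E_m$ separately. If the new state has no free stubs, then $|E_m|\le C\Gamma v$ there. Otherwise its parameters satisfy $\Gamma'\le C\Gamma$ and $v'\le Cv|\Delta|/X$, and we use the pointwise bound. This proves (a), with $\Omega_m=\omega(\nu^mv)+\omega(\nu^mv')$ and $\omega(0)=0$.

In (b) we have $m\to\infty$, and the above shows that $\|E_m-\cE_{m-2}(z_2,\alpha)\|=O(v)=o(mv)$. Apply Cauchy's estimates to the error term in (\ref{it2}). Then replace $1-\alpha$ by $(A+B)/\ell$, $x$ by $u$, $\nu^{m-2}\zeta$ by $s_m$, and $m-2$ by $m$, at a cost $O(mv^2+v)$ in norm. We obtain
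\[
\Big\|E_m-mb\Big(\frac{A+B}\ell-(\nu-1)u\Big)\tilde f(s_m)\Big\|=o(mv).
\]
Since $\Delta_i$ stays in ${\cal N}$ for large $X$, this proves (b). \qed

\subsection{Proof of Lemma \ref{lem-LLN}}

By Proposition \ref{prop-late}, we may stop the exploration at $T$. The mean number of stubs of awake nodes at time $u$ is at most $C(1+Nu)$. Hence $\expec[(\Gamma v)^\beta;u<T]\le C(u+1/N)^\beta$.

Fix $a\ge1$. By (\ref{rates0}), the expected integral of $\sum_\Delta|\lambda(\Delta)-\lambda^0(\Delta)|$ over $[0,a/N]$ tends to 0. On this interval the exploration can therefore be coupled, with probability $1-o(1)$, to the chain with rates $\lambda^0$. This chain is a breadth-first exploration of $\{{\cal Z}_n\}$. For it, $w_u$ is a non-negative martingale which equals ${\cal Z}_j/\nu^{j-1}$ at the start of generation $j$. Thus the pair $(w_{a/N},I[X_{a/N}\ge1])$ converges in distribution to $(w,I[w>0])$, as first $N\to\infty$ and then $a\to\infty$.

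Suppose that the exploration is alive at time $a/N$. Let $\varphi=p^2/(1+p^2)$ with $p=\log(w_u/w_{a/N})$, and $\varphi=1$ when $w_u=0$. Then $|\nabla\varphi|\le C/X$, $|\cR_\Delta\varphi|\le C(|\Delta|/X)^{1+\beta}$ and $\sum_\Delta\lambda^0(\Delta)\nabla\varphi\cdot\Delta=0$. By (\ref{rates0}),
\[
|\cD\varphi|\le CNX^{-1-\beta}+CN(\Gamma v)^\beta/X\le C\Gamma^2\big(N^{-\beta}u^{-1-\beta}+u^{\beta-1}\big).
\]
Lemma \ref{lem-growth} gives $\expec[\varphi(u\wedge T);a/N<T]\le C(a^{-\beta}+u^\beta)$. This proves the joint convergence of the first and third coordinates.

Finally, $\cD X=(\nu-1)\ell+O(N(\Gamma v)^\beta)$ by (\ref{rates0}). By the Burkholder--Davis--Gundy inequality and (\ref{rates0}), the martingale part of $X_{u\wedge T}$ has moment of order $1+\beta$ at most $CNu$. Hence
\[
\expec\big|X_{u\wedge T}-(\nu-1)\ell(u\wedge T)\big|\le C\big(1+(Nu)^{1/(1+\beta)}+Nu^{1+\beta}\big)=o(Nu),
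\]
which identifies the second coordinate. \qed

\end{document}
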